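\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rema}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}^\infty}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}


\begin{document}
\title[The Boussinesq system with zero viscosity]{A short proof of global well-posedness for the Boussinesq system with zero viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorems of Hmidi and Keraani on the inviscid, heat-conducting Boussinesq system in the plane. A single argument, with no paraproduct or commutator estimate, covers both decaying and non-decaying rough data.
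\end{abstract}
\maketitle

\section{Introduction}

This note returns to the problem solved in \cite{HK}. It concerns the Boussinesq system in $\RR^2$,
$$
(B_{\nu,\kappa})\quad\left\lbrace
\begin{array}{l}
\partial_t v+v\cdot\nabla v-\nu\Delta v+\nabla\pi=\theta e_2,\\
\partial_t\theta+v\cdot\nabla\theta-\kappa\Delta\theta=0,\\
\dv v=0,\\
(v,\theta)_{|t=0}=(v^0,\theta^0).
\end{array}\right.
$$
The unknowns are the velocity $v$, the pressure $\pi$ and the temperature $\theta$, and $e_2=(0,1)$.

When $\nu$ and $\kappa$ are both positive, solutions are global even for non-decaying data \cite{ST}. Global regularity for $\nu>0$, $\kappa=0$ was obtained by Chae \cite{Chae} and by Hou and Li \cite{HL}. We consider the case $\nu=0$, $\kappa>0$. It contains the Euler system, which Vishik \cite{V} solved globally in the critical spaces $B^{1+2/p}_{p,1}$. Chae \cite{Chae} treated $(B_{0,\kappa})$ for regular Sobolev data. Hmidi and Keraani then reached Vishik's spaces, with no regularity at all on the initial temperature.

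\begin{Theo}[\cite{HK}]\label{thA}
Let $\kappa>0$ and $2<r\le p<\infty$. For every divergence-free $v^0\in B^{1+2/p}_{p,1}$ and every $\theta^0\in L^r$, the system $(B_{0,\kappa})$ has exactly one global solution with
$$
v\in\mathcal C(\RR_+;B^{1+\frac2p}_{p,1}),\qquad
\theta\in L^\infty(\RR_+;L^r)\cap\widetilde L^1_{\rm loc}(\RR_+;B^2_{r,\infty}).
$$
\end{Theo}

Their result for non-decaying data involves the space $\BB$ defined by the norm
$$
\|f\|_{\BB}=\|f\|_{L^\infty}+\|\Delta_{-1}f\|_{\dot B^0_{\infty,1}}.
$$
Without decay the pressure must be normalized, as the solutions $v=c(t)$, $\theta=0$, $\pi=-c'(t)\cdot x$ show (see \cite{Cobb}). As in the uniqueness proof of \cite{HK}, it is understood that $\nabla\pi=\nabla\Delta^{-1}\dv(\theta e_2-v\cdot\nabla v)$. The precise formulation is \eqref{proj} below.

\begin{Theo}[\cite{HK}]\label{thB}
Let $\kappa>0$. For every divergence-free $v^0\in B^1_{\infty,1}$ and every $\theta^0\in\BB$, the system $(B_{0,\kappa})$ has exactly one global solution with
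$$
v\in\mathcal C(\RR_+;B^1_{\infty,1}),\qquad
\theta\in L^\infty_{\rm loc}(\RR_+;\BB)\cap\widetilde L^1_{\rm loc}(\RR_+;B^2_{\infty,\infty}).
$$
\end{Theo}

The original proof rests on a gain of almost two derivatives for transport-diffusion equations with log-Lipschitz drift. To obtain it, each dyadic block is written in the Lagrangian coordinates of a regularized velocity and localized a second time in frequency. It is then estimated on short time intervals with the help of a paradifferential commutator lemma. For finite exponents one can use instead an energy estimate on each block, as in \cite{HKR}, but the commutator remains. Danchin and Paicu \cite{DP} found another route, which reaches velocities of Yudovich type. It uses Bony's decomposition and Chae's theorem, and it starts from $L^2$ bounds that the data above need not satisfy. Closer in spirit to this note, Ye \cite{Ye} derived global regularity for the model with critical diffusion from regularity estimates for drift-diffusion equations.

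Our proof bounds the vorticity $\omega$ without that smoothing theorem. Put $\Omega(t)=2+\sup_{s\le t}\|\omega(s)\|_{L^\infty}$ and write $[\,\cdot\,]_\alpha$ for the H\"older seminorm. On a bounded time interval we show successively that
$$
\|v\|_{L^\infty}\le e^{K\Omega},\qquad
[v]_{1-1/\Omega}\le K\Omega^2,\qquad
\|\nabla\theta(t)\|_{L^\infty}\le K\big(t^{-\frac12}+\Omega\big).
$$
The second inequality follows from the first by interpolation. The third is Duhamel's formula for the heat equation, written over a time $\Omega^{-2}$ in a frame that follows one particle. Since $\omega$ is transported with source $\partial_1\theta$, a linear Gronwall inequality bounds $\Omega$, and hence $v$. The drift is then a bounded perturbation of the heat equation, and the gain of two derivatives comes at the end, from the heat semigroup alone.

Several ingredients are borrowed, and are reproved here. The exponential bound on $v$, and the idea of recovering only the low frequencies of $v$ from the momentum equation, are due to Serfati \cite{Se}; see also \cite{AKLN}. That bound is used in \cite{HK} too, together with an optimization in frequency which corresponds to our choice of time scale. Freezing the drift along a trajectory is a known device in Schauder theory \cite{Si,WZ,CMP}. The logarithmic estimate in the appendix is Vishik's \cite{V}. The use of an exponent close to the endpoint, and the uniqueness argument, go back to Yudovich \cite{Y}. Our contribution is to close the estimates through the exponent $1-1/\Omega$, and to obtain both theorems, existence and uniqueness included, from one scheme. No well-posedness result for the Euler or Boussinesq equations is assumed.

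Section 2 fixes the notation. Section 3 deals with the temperature equation, and Section 4 contains the proof of the two theorems. The transport estimates are proved in the appendix.

\section{Notation and preliminaries}

Replacing $(v,\theta)$ by $(\kappa^{-1}v,\kappa^{-2}\theta)(t/\kappa,x)$, we assume $\kappa=1$. We fix $2<r\le p\le\infty$ and set
$$
X=B^{1+\frac2p}_{p,1},\qquad Y=L^r\ \hbox{ if }r<\infty,\qquad Y=\BB\ \hbox{ if }r=\infty.
$$
The constants $C$, and those implicit in $\lesssim$, depend only on $p$ and $r$. We write $\|\cdot\|_a$ for the $L^a$ norm, $[f]_\alpha=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$, and $G_t$ for the heat kernel.

Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le\frac34$ and to $0$ for $|\xi|\ge\frac43$. For $j\in\ZZ$ put $S_j=\chi(2^{-j}D)$ and $\dot\Delta_j=S_{j+1}-S_j$. Put also $\Delta_{-1}=S_0$ and $\Delta_j=\dot\Delta_j$ for $j\ge0$. The norms in the theorems are
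\begin{gather*}
\|f\|_{B^s_{a,1}}=\sum_{j\ge-1}2^{js}\|\Delta_jf\|_a,\qquad
\|f\|_{\dot B^0_{\infty,1}}=\sum_{j\in\ZZ}\|\dot\Delta_jf\|_\infty,\\
\|f\|_{\widetilde L^1_TB^2_{r,\infty}}=\sup_{j\ge-1}4^j\|\Delta_jf\|_{L^1_TL^r}.
\end{gather*}
Thus $\|f\|_{\BB}$ is equivalent to $\|f\|_\infty+\sum_{j<0}\|\dot\Delta_jf\|_\infty$. From Littlewood-Paley theory we need only the following inequalities \cite[Section 2.1]{BCD}.

\begin{lem}\label{bern}
Let $1\le a\le b\le\infty$ and $k\in\{0,1\}$, and let $\sigma$ be a fixed symbol, smooth away from the origin and homogeneous of degree $m$. There is $c>0$ such that, for $j\in\ZZ$ and $t\ge0$,
\begin{align*}
\|\nabla^kS_jf\|_b&\lesssim2^{j(k+\frac2a-\frac2b)}\|S_jf\|_a,\\
\|\sigma(D)\dot\Delta_jf\|_b&\lesssim2^{j(m+\frac2a-\frac2b)}\|\dot\Delta_jf\|_a,\\
\|e^{t\Delta}\dot\Delta_jf\|_a&\lesssim e^{-ct4^j}\|\dot\Delta_jf\|_a.
\end{align*}
\end{lem}

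In particular $X\hookrightarrow B^1_{\infty,1}\hookrightarrow W^{1,\infty}$, and $L^r\cap L^\infty\hookrightarrow\BB$ if $r<\infty$. Since $r\le p$ and $1+\frac2r<2$, we also have
\begin{equation}\label{emb}
\|f\|_{L^1_TX}\lesssim\|f\|_{\widetilde L^1_TB^2_{r,\infty}}.
\end{equation}

Let $\curl v=\partial_1v_2-\partial_2v_1$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $H=({\rm Id}-S_0)\nabla^\perp\Delta^{-1}$. The operator $H$ is bounded from $B^{2/p}_{p,1}$ to $X$. If $\dv v=0$ and $\omega=\curl v$, then $\Delta v=\nabla^\perp\omega$, and therefore
\begin{equation}\label{BS}
v=S_0v+H\omega,\qquad\|\dot\Delta_jv\|_\infty\lesssim2^{-j}\|\dot\Delta_j\omega\|_\infty\quad(j\in\ZZ).
\end{equation}

The Leray projector is $\PP f=f-\sum_{j\in\ZZ}\nabla\Delta^{-1}\dv\dot\Delta_jf$. The series converges in $\mathcal S'$ when $f\in Y$, and when $f=\dv F$ with $F\in L^a$. We have $\dv\PP f=0$ and $\curl\PP f=\curl f$. On $L^a$, $1<a<\infty$, this is the usual bounded projector. For $j\le0$ and $r\le a\le\infty$,
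\begin{equation}\label{low}
\|S_j\PP\dv F\|_a\lesssim2^j\|F\|_a,\qquad\|S_j\PP f\|_a\lesssim\|f\|_Y.
\end{equation}
Both bounds follow by summing over the blocks of index at most $j$, except for the second one when $r<\infty$, where one uses the $L^r$ bound on $\PP$.

We call a field $u$ \emph{admissible} on $[0,T]$ if $u\in\mathcal C([0,T];L^\infty)$, $\dv u=0$ and $\sup_t\|u(t)\|_X<\infty$. We then set $V(t)=\int_0^t\|\nabla u\|_\infty\,ds$. By a \emph{solution} on $[0,T]$ we mean a pair $(v,\theta)$, with $v$ admissible and $\theta\in L^\infty_TY$, such that the temperature equation holds weakly with datum $\theta^0$ and
\begin{equation}\label{proj}
v(t)=v^0+\int_0^t\PP\big(\theta e_2-\dv(v\otimes v)\big)\,ds.
\end{equation}
For $p<\infty$, every distributional solution of $(B_{0,1})$ in the class of Theorem \ref{thA} satisfies \eqref{proj}, whatever its pressure. Indeed, the difference of the two sides has zero divergence and zero curl. It is thus harmonic, and it vanishes because it belongs to $L^p+L^r$.

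\section{Smoothing effects}

In this section $u$ is admissible on $[0,T]$, $\theta^0\in Y$, and we study
\begin{equation}\label{TD}
\partial_t\theta+\dv(u\theta)-\Delta\theta=0,\qquad\theta_{|t=0}=\theta^0.
\end{equation}
We first record what follows from treating the drift as a bounded perturbation.

\begin{prop}\label{heat}
Assume $|u|\le A$. Then \eqref{TD} has a unique solution $\theta=\theta_u$ in $L^\infty_TL^r$. It satisfies
\begin{gather}
\|\theta(t)\|_r\le\|\theta^0\|_r,\qquad
\|\theta(t)\|_Y\lesssim\|\theta^0\|_Y\Big(1+\int_0^t\|u\|_\infty\,ds\Big),\label{h1}\\
\sup_{0<t\le T}t^{\frac12}\|\nabla\theta(t)\|_r+\|\theta\|_{\widetilde L^1_TB^2_{r,\infty}}+\|\theta\|_{L^1_TX}
\lesssim e^{C(1+A^2)T}\|\theta^0\|_r.\label{h2}
\end{gather}
If $u'$ is also admissible and $|u'|\le A$, then
\begin{equation}\label{h3}
\|(\theta_u-\theta_{u'})(t)\|_{Y\cap L^\infty}\le C_{A,T}\|\theta^0\|_r\|u-u'\|_{L^\infty_tL^\infty}.
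\end{equation}
\end{prop}

\begin{proof}
In $L^\infty_TL^r$, the problem is equivalent to
\begin{equation}\label{duh}
\theta=e^{t\Delta}\theta^0-J(u\theta),\qquad JF(t):=\int_0^te^{(t-s)\Delta}\dv F(s)\,ds.
\end{equation}
For $\lambda>0$ and $k=0,1$, let $\mathcal N_k(\theta)=\sup_te^{-\lambda t}t^{k/2}\|\nabla^k\theta(t)\|_r$. We use $\|\nabla G_t\|_1\lesssim t^{-1/2}$. For $k=1$ we also use $\dv(u\theta)=u\cdot\nabla\theta$ and $t^{1/2}\le s^{1/2}+(t-s)^{1/2}$. This gives
\begin{align*}
\mathcal N_k\big(J(u\theta)\big)&\lesssim A\,\mathcal N_k(\theta)\sup_t\int_0^te^{-\lambda(t-s)}\big((t-s)^{-\frac12}+s^{-\frac12}\big)ds\\
&\lesssim A\lambda^{-\frac12}\mathcal N_k(\theta).
\end{align*}
With $\lambda=C(1+A^2)$, the map $\theta\mapsto J(u\theta)$ has norm at most $\frac12$ both for $\mathcal N_0$ and for $\mathcal N_0+\mathcal N_1$. This proves existence, uniqueness and the gradient bound in \eqref{h2}. Hence $\|u\cdot\nabla\theta\|_{L^1_TL^r}\lesssim AT^{1/2}e^{\lambda T}\|\theta^0\|_r$. By Lemma \ref{bern} and \eqref{duh},
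$$
4^j\|\Delta_j\theta\|_{L^1_TL^r}\lesssim(1+T)\big(\|\theta^0\|_r+\|u\cdot\nabla\theta\|_{L^1_TL^r}\big),\qquad j\ge-1.
$$
Together with \eqref{emb}, this completes the proof of \eqref{h2}.

The first bound in \eqref{h1} is the classical maximum principle: the fundamental solution of \eqref{TD} is nonnegative \cite{F} and, as $\dv u=0$, has mass one in each space variable. The second bound needs proof only for $r=\infty$. It then follows from \eqref{duh} and
\begin{equation}\label{J}
\sum_{j<0}\|\dot\Delta_jJF(t)\|_\infty\lesssim\|F\|_{L^1_tL^\infty}.
\end{equation}

Finally, $\theta_u-\theta_{u'}=-JF$ with $F=u(\theta_u-\theta_{u'})+(u-u')\theta_{u'}$. The contraction estimate for $\mathcal N_0$, used on $[0,t]$, bounds $\|\theta_u-\theta_{u'}\|_{L^\infty_tL^r}$, and hence $\|F\|_{L^\infty_tL^r}$, by the right side of \eqref{h3}. We conclude by \eqref{J} and
$$
\|JF(t)\|_\infty\lesssim\int_0^t(t-s)^{-\frac12-\frac1r}\|F(s)\|_r\,ds,
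$$
where the singularity is integrable because $r>2$.
\end{proof}

The next estimate depends only on the oscillation of the drift, and not on its size.

\begin{Theo}\label{grad}
Let $r=\infty$ and $\theta=\theta_u$. For $\frac12\le\alpha\le1$ and $0<\tau\le t\le T$,
$$
\|\nabla\theta(t)\|_\infty\le C\|\theta^0\|_\infty\Big(\tau^{-\frac12}+\tau^{\frac\alpha2}\sup_{s\le t}\,[u(s)]_\alpha\Big),
$$
with an absolute constant $C$.
\end{Theo}

\begin{Rema}
It matters that $C$ is independent of $\alpha$, because $\alpha$ will be chosen according to the size of the solution.
\end{Rema}

\begin{proof}
Fix $x$, and let $\gamma$ solve $\gamma'(s)=u(s,\gamma(s))$ with $\gamma(t)=x$. Set
$$
\bar\theta(s,y)=\theta(s,\gamma(s)+y),\qquad b(s,y)=u(s,\gamma(s)+y)-u(s,\gamma(s)).
$$
Translations commute with the Laplacian, so
$$
\partial_s\bar\theta-\Delta\bar\theta=-b\cdot\nabla\bar\theta=-\dv(b\bar\theta),\qquad|b(s,y)|\le[u(s)]_\alpha|y|^\alpha.
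$$
The source lies in $L^1_TL^\infty$ by \eqref{h2}. We may therefore differentiate Duhamel's formula on $[t-\tau,t]$ and evaluate it at $y=0$:
$$
\nabla\theta(t,x)=\big(\nabla G_\tau*\bar\theta(t-\tau)\big)(0)-\int_0^\tau\big(\nabla G_s*\dv(b\bar\theta)(t-s)\big)(0)\,ds.
$$
Move the divergence onto the kernel and use $|\bar\theta|\le\|\theta^0\|_\infty$. The result follows from
$$
\|\nabla G_\tau\|_1\le C\tau^{-\frac12},\qquad\int_{\RR^2}|\nabla^2G_s(y)|\,|y|^\alpha\,dy\le Cs^{\frac\alpha2-1},
$$
since $\int_0^\tau s^{\alpha/2-1}ds\le4\tau^{\alpha/2}$.
\end{proof}

\section{Proof of Theorems \ref{thA} and \ref{thB}}

Fix a divergence-free $v^0\in X$ and $\theta^0\in Y$. We begin by writing the system as a fixed point problem. For an admissible $u$, let $w_u$ be the bounded solution of
\begin{equation}\label{vort}
\partial_tw+\dv(uw)=\partial_1\theta_u,\qquad w_{|t=0}=\curl v^0.
\end{equation}
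It is given by Proposition \ref{transp}, since $\partial_1\theta_u\in L^1_TB^{2/p}_{p,1}$ by \eqref{h2}. Define
$$
\Phi(u)(t)=S_0v^0+\int_0^tS_0\PP\big(\theta_ue_2-\dv(u\otimes u)\big)\,ds+Hw_u(t).
$$
This field is divergence-free. By \eqref{low} and Proposition \ref{transp}, it belongs to $\mathcal C([0,T];X)$, and
\begin{equation}\label{Phi}
\|\Phi(u)(t)\|_X\lesssim e^{V(t)}\big(\|v^0\|_X+\|\theta_u\|_{L^1_tX}\big)+\int_0^t\big(\|\theta_u\|_Y+\|u\|_\infty\|u\|_X\big)ds.
\end{equation}

\begin{lem}\label{fix}
Let $v$ be admissible and $\omega=\curl v$. Then $(v,\theta)$ is a solution if and only if $\theta=\theta_v$ and $v=\Phi(v)$. In that case $\omega=w_v$.
\end{lem}

\begin{proof}
Recall that $\curl\dv(v\otimes v)=\dv(v\omega)$. If $(v,\theta)$ is a solution, then $\theta=\theta_v$, and the curl of \eqref{proj} shows that $\omega$ solves \eqref{vort}. So $\omega=w_v$ and $\Phi(v)=S_0v+H\omega=v$.

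Conversely, let $v=\Phi(v)$. Taking the curl and subtracting $S_0$ applied to the time integral of \eqref{vort}, we find
$$
(\omega-w_v)(t)=-\int_0^tS_0\dv\big(v(\omega-w_v)\big)\,ds.
$$
Since $S_0\dv$ is bounded on $L^\infty$, Gronwall's lemma gives $\omega=w_v$. Let $h$ be the difference of the two sides of \eqref{proj}, with $\theta=\theta_v$. Then $\dv h=0$, and $\curl h=0$ by \eqref{vort}. Moreover $S_0h=v-\Phi(v)=0$. By \eqref{BS}, $h=0$.
\end{proof}

\subsection{A priori estimates}

\begin{prop}\label{apriori}
Let $T<\infty$, and let $(v,\theta)$ be a solution on $[0,T']$ for every $T'<T$. Then
\begin{itemize}
\item[{\rm 1)}] $\sup_{t<T}\big(\|v(t)\|_\infty+\|\omega(t)\|_\infty\big)<\infty$;
\item[{\rm 2)}] $\sup_{t<T}\big(\|v(t)\|_X+\|\theta(t)\|_Y\big)<\infty$.
\end{itemize}
\end{prop}

\begin{proof}
1) We may assume $p=r=\infty$. Indeed $X\hookrightarrow B^1_{\infty,1}$, and if $r<\infty$, then \eqref{h2} shows that $\theta$ is locally bounded on $(0,T)$ with values in $W^{1,r}\hookrightarrow L^r\cap L^\infty\hookrightarrow\BB$. It then suffices to move the origin of time to $T/2$.

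Let $K$ denote constants depending only on $T$ and the data. Fix $0<t<T$ and put
$$
\Omega=\Omega(t)=2+\sup_{s\le t}\|\omega(s)\|_\infty.
$$

\emph{Size of the velocity.} Let $s\le t$ and $I=\big(\int_0^s\|v\|_\infty^2\big)^{1/2}$. By \eqref{h1}, $\int_0^s\|\theta\|_Y\le K(1+I)$. For an integer $N\ge0$, we estimate $S_{-N}v$ by \eqref{proj} and \eqref{low}, and the blocks of index $j\ge-N$ by \eqref{BS}. This yields
$$
\|v(s)\|_\infty\le K\big(1+I+2^{-N}I^2+2^N\Omega\big).
$$
Take the least $N$ with $2^N\ge1+I\Omega^{-1/2}$. After squaring we get
$$
\|v(s)\|_\infty^2\le K\Omega^2+K\Omega\int_0^s\|v\|_\infty^2,
$$
and Gronwall's lemma gives
\begin{equation}\label{exp}
\|v(s)\|_\infty\le e^{K\Omega},\qquad s\le t.
\end{equation}

\emph{Oscillation of the velocity.} Choose $\alpha=1-1/\Omega\in[\frac12,1)$. By \eqref{exp} and \eqref{BS}, for $j\in\ZZ$,
$$
\|\dot\Delta_jv(s)\|_\infty\lesssim\big(e^{K\Omega}\big)^{1-\alpha}\big(2^{-j}\Omega\big)^\alpha\le e^K\Omega\,2^{-j\alpha}.
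$$
Since $\|\nabla S_jv(s)\|_\infty\to0$ as $j\to-\infty$, an increment of $v(s)$ is the sum of the increments of its blocks. Summing two geometric series, we obtain
$$
|v(s,x+y)-v(s,x)|\le K\Omega\sum_{j\in\ZZ}2^{-j\alpha}\min(1,2^j|y|)\le\frac{K\Omega}{1-\alpha}|y|^\alpha.
$$
In other words, $[v(s)]_\alpha\le K\Omega^2$ for $s\le t$.

\emph{Gradient of the temperature.} Apply Theorem \ref{grad} with this $\alpha$ and $\tau=\min(t,\Omega^{-2})$. Since $\tau^{\alpha/2}\Omega^2\le\Omega^{1+1/\Omega}\le2\Omega$, we get
$$
\|\nabla\theta(t)\|_\infty\le K\big(t^{-\frac12}+\Omega(t)\big).
$$
This holds for every $t\in(0,T)$. Integration of \eqref{vort} along the flow now gives
$$
\Omega(t)\le\Omega(0)+\int_0^t\|\nabla\theta\|_\infty\,ds\le K+K\int_0^t\Omega(s)\,ds.
$$
So $\Omega$ is bounded on $[0,T)$, and by \eqref{exp} so is $\|v\|_\infty$.

\smallskip
2) We return to the original exponents and origin of time, and $K$ denotes constants independent of $t<T$. Since $v$ is bounded, \eqref{h1} and \eqref{h2} give $\|\theta(t)\|_Y+\|\theta\|_{L^1_tX}\le K$. By \eqref{BS} and Proposition \ref{transp} with $a=\infty$,
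$$
\|\nabla v(t)\|_\infty\lesssim\|v(t)\|_\infty+\|\omega(t)\|_{B^0_{\infty,1}}\le K\Big(1+\int_0^t\|\nabla v\|_\infty\,ds\Big).
$$
Hence $\|\nabla v\|_\infty$ is bounded. As $v=\Phi(v)$, inequality \eqref{Phi} becomes $\|v(t)\|_X\le K+K\int_0^t\|v\|_X\,ds$, and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Uniqueness part}

The following estimate also serves in the construction of the solution.

\begin{lem}\label{stab}
Let $u,u'$ be admissible on $[0,T]$, with norms at most $M$ in $L^\infty_TX$. There is a constant $K$, depending only on $M$, $T$ and the data, such that for every integer $N\ge1$ and every $t\le T$,
$$
\|\Phi(u)-\Phi(u')\|_{L^\infty_tL^\infty}\le K\Big(2^{-N}+N\int_0^t\|u-u'\|_{L^\infty_sL^\infty}\,ds\Big).
$$
\end{lem}

\begin{proof}
Call $E(t)$ the integral on the right. By \eqref{low} and \eqref{h3}, the integral terms in $\Phi(u)(t)$ and $\Phi(u')(t)$ differ by at most $KE(t)$ in $L^\infty$. The functions $w_u$ and $w_{u'}$ are bounded by $K$. Their difference $z$ vanishes at $t=0$ and solves
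$$
\partial_tz+\dv(uz)=\dv F,\qquad F=(\theta_u-\theta_{u'})e_1-(u-u')w_{u'},
$$
with $e_1=(1,0)$. By \eqref{h3}, $\|F\|_{L^1_tL^\infty}\le KE(t)$. Using \eqref{dual} for $j<N$ and $|z|\le K$ for $j\ge N$, we obtain
$$
\|Hz(t)\|_\infty\lesssim\sum_{j\ge0}2^{-j}\|\Delta_jz(t)\|_\infty\le K\big(NE(t)+2^{-N}\big).
$$
Since $E$ is nondecreasing, the lemma follows.
\end{proof}

Observe that a bounded nondecreasing function $d\ge0$ on $[0,T]$ is identically zero if
\begin{equation}\label{osg}
d(t)\le K\Big(2^{-N}+N\int_0^td(s)\,ds\Big)\qquad\hbox{for all }N\ge1,\ t\le T.
\end{equation}
Indeed, $d(0)=0$. If $d=0$ on $[0,t_0]$, then $d(t)\le K2^{-N}e^{KN(t-t_0)}$ for $t\ge t_0$. Letting $N\to\infty$ shows that $d(t)=0$ for $t\le t_0+\frac1{2K}$, and finitely many such steps cover $[0,T]$.

Now let $(v,\theta)$ and $(v',\theta')$ be two solutions with the same data. By Lemmas \ref{fix} and \ref{stab}, the function $d(t)=\|v-v'\|_{L^\infty_tL^\infty}$ satisfies \eqref{osg}. So $v=v'$, and then $\theta=\theta_v=\theta'$.

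\subsection{Existence part}

Let $M\ge1$ and $T=M^{-2}$. If $u$ is admissible and $\|u\|_{L^\infty_TX}\le M$, then \eqref{h1}, \eqref{h2} and \eqref{Phi} give
$$
\|\Phi(u)\|_{L^\infty_TX}\le C\big(1+\|v^0\|_X+\|\theta^0\|_Y\big),
$$
with $C\ge1$ independent of $M$. Take $M$ equal to the right side. The iterates $u_0=v^0$, $u_{n+1}=\Phi(u_n)$ are then admissible and bounded by $M$ in $L^\infty_TX$. By Lemma \ref{stab} and Fatou's lemma,
$$
d(t)=\limsup_{m,n\to\infty}\|u_m-u_n\|_{L^\infty_tL^\infty}
$$
satisfies \eqref{osg}, and hence vanishes. Thus $u_n$ converges in $\mathcal C([0,T];L^\infty)$ to a divergence-free field $v$. By Fatou's lemma again, $\|v(t)\|_X\le M$, so $v$ is admissible. Lemma \ref{stab} shows that $\Phi(u_n)\to\Phi(v)$ uniformly. Therefore $v=\Phi(v)$, and $(v,\theta_v)$ is a solution on $[0,T]$.

The time $T$ is bounded below in terms of $\|v^0\|_X+\|\theta^0\|_Y$. If the maximal time of existence were finite, Proposition \ref{apriori} would allow us to restart shortly before it and go beyond it. So the solution is global. Finally, $v=\Phi(v)$ belongs to $\mathcal C(\RR_+;X)$, and the required properties of $\theta$ are \eqref{h1} and \eqref{h2}.

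The case $p<\infty$ is Theorem \ref{thA}, and the case $p=r=\infty$ is Theorem \ref{thB}. The proof also covers $2<r<p=\infty$.\qed

\appendix
\section{Logarithmic estimate}

Let $u$ be admissible on $[0,T]$. Denote by $\psi_{s,t}(x)$ the position at time $s$ of the particle located at $x$ at time $t$. For $s\le t$, the map $\psi_{s,t}$ and its inverse $\psi_{t,s}$ preserve Lebesgue measure and have Lipschitz constant at most $e^{V(t)}$. Given $w^0\in L^\infty$ and $f\in L^1_TL^\infty$, the function
\begin{equation}\label{char}
w(t)=w^0\circ\psi_{0,t}+\int_0^tf(s)\circ\psi_{s,t}\,ds
\end{equation}
is a bounded weak solution of $\partial_tw+\dv(uw)=f$ with datum $w^0$. The second part of the next statement, with its proof, is essentially due to Vishik \cite{V}.

\begin{prop}\label{transp}
{\rm 1)} Let $z$ be a bounded weak solution of $\partial_tz+\dv(uz)=\dv F$ with zero initial datum and $F\in L^1_TL^\infty$. Then
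\begin{equation}\label{dual}
\|\Delta_jz(t)\|_\infty\lesssim2^je^{V(t)}\|F\|_{L^1_tL^\infty},\qquad j\ge-1.
\end{equation}
In particular, \eqref{char} is the only bounded solution with data $w^0$ and $f$.

{\rm 2)} Let $a\in\{p,\infty\}$ and $Z=B^{2/a}_{a,1}$. If $w^0\in Z$ and $f\in L^1_TZ$, then $w\in\mathcal C([0,T];Z)$ and
$$
\|w(t)\|_Z\lesssim\mu(t)\big(\|w^0\|_Z+\|f\|_{L^1_tZ}\big),
$$
where $\mu=e^V$ if $a<\infty$, and $\mu=1+V$ if $a=\infty$.
\end{prop}

\begin{proof}
1) Let $\phi\in\mathcal C_c^\infty$. The function $\zeta(s)=(\Delta_j\phi)\circ\psi_{t,s}$ is Lipschitz, decays rapidly together with its gradient, and solves $\partial_s\zeta+u\cdot\nabla\zeta=0$. Using it as a test function, we get
$$
\Big|\int\phi\,\Delta_jz(t)\,dx\Big|=\Big|\int_0^t\!\!\int F\cdot\nabla\zeta\,dx\,ds\Big|\lesssim\|F\|_{L^1_tL^\infty}\,e^{V(t)}\,2^j\|\phi\|_1.
$$

2) Let $\psi=\psi_{s,t'}$ with $s\le t'\le t$, and let $g=\Delta_qh$ with $h\in L^a$. We claim that, for $j,q\ge-1$,
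\begin{equation}\label{comp}
\|\Delta_j(g\circ\psi)\|_a\lesssim\min\big(1,e^{V(t)}2^{-|j-q|}\big)\|g\|_a.
\end{equation}
The bound by $\|g\|_a$ holds because $\psi$ preserves measure. If $j>q$, then
$$
\|\Delta_j(g\circ\psi)\|_a\lesssim2^{-j}\|\nabla(g\circ\psi)\|_a\lesssim e^{V(t)}2^{q-j}\|g\|_a.
$$
If $j<q$, write $g=\dv\nabla\Delta^{-1}g$. For $\phi\in\mathcal C_c^\infty$ and $\frac1a+\frac1{a'}=1$,
$$
\Big|\int\phi\,\Delta_j(g\circ\psi)\Big|=\Big|\int\nabla\Delta^{-1}g\cdot\nabla\big((\Delta_j\phi)\circ\psi^{-1}\big)\Big|\lesssim e^{V(t)}2^{j-q}\|g\|_a\|\phi\|_{a'}.
$$
This proves \eqref{comp}. Next,
$$
\sum_j2^{\frac2a(j-q)}\min\big(1,e^{V(t)}2^{-|j-q|}\big)\lesssim\mu(t).
$$
For $a<\infty$ this holds because $2/a<1$. For $a=\infty$, split the sum at $|j-q|=V(t)/\log2$. We now decompose $w^0$ and $f$ into dyadic blocks in \eqref{char}, and apply \eqref{comp} to each block. This gives
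$$
\sum_{j\ge-1}2^{\frac{2j}a}\sup_{t'\le t}\|\Delta_jw(t')\|_a\lesssim\mu(t)\big(\|w^0\|_Z+\|f\|_{L^1_tZ}\big).
$$
The stated estimate follows, and the series $\sum_j\Delta_jw$ converges in $Z$ uniformly on $[0,T]$. Each term is continuous in time, since $\partial_t\Delta_jw=\Delta_j(f-\dv(uw))\in L^1_TL^a$. Hence $w\in\mathcal C([0,T];Z)$.
\end{proof}

\end{document}
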